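\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed,section]{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[2]{\left\|#2\right\|_{#1}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator*{\median}{median}
\DeclareMathOperator{\E}{E}
\def\R{\mathbb{R}}
\def\eps{\epsilon}

\begin{document}

\title{A Short Proof for the Set Query Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Price showed that any $k$ prescribed coordinates of a vector can be
estimated in $O(k)$ time from a noisy binary linear sketch with $O(k)$
rows and $O(1)$ ones per column. With probability $1-k^{-c}$, the error
is a small fraction of the norm of the noise and of the other
coordinates. We give a short, self-contained proof of this theorem, with
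the same dependence on every parameter and one argument for both the
$\ell_2$ and $\ell_1$ norms. Coordinates are edges of sparse random
graphs, and an edge is estimated by adding up the measurements on one
side of it. The analysis uses a union bound over paths, Markov's
inequality, and a Chernoff bound for independent variables.
\end{abstract}

\section{Introduction}

A linear sketch stores a vector $x\in\R^n$ as $Ax$, for a random matrix
$A$ with few rows. Sparse recovery asks us to learn from the sketch both
where the large entries of $x$ are and what they equal.
Price~\cite{Pri11} isolated the second task as the \emph{set query
problem}: the decoder is told a set $S$ of $k$ positions and has to
estimate the restriction $x_S$. He proved that $O(k)$ measurements
suffice. This paper gives a simpler proof of his theorem.

\textbf{Main result.} We reprove Theorem~3.1 of~\cite{Pri11} in full.
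For $p\in\{1,2\}$ we construct a random binary matrix $A$ with
$O(ck/\eps^p)$ rows and $O(c)$ ones per column. Given $S$ and $Ax+\nu$,
the decoder takes $O(ck)$ time, and with probability at least $1-k^{-c}$
its output $x'$ satisfies
\[
\norm{p}{x'-x_S}\le\eps\,(\norm{p}{x-x_S}+\norm{p}{\nu}).
\]
The guarantee is Price's; the matrix, the decoder and the analysis
differ from his.

\textbf{Techniques.} The decoder of~\cite{Pri11} peels a random
hypergraph and takes a median at every step, so each estimate inherits
errors from earlier ones. Its analysis imports a structure theorem and a
component-size tail bound for random hypergraphs, and follows the errors
through each component. To apply Chebyshev's inequality, it dominates
the errors by negatively associated variables and bounds the covariance
of component sizes by coupling two hypergraph models. A second layer of
medians then lowers the failure probability.

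Two changes remove this machinery. First, we use graphs and a linear
estimator, whose error has an exact formula. To bound its expectation we
need only the probability that two vertices are connected, which is
bounded by a geometric series. Second, we build each graph out of about
$\sqrt k$ disjoint chunks. Once the coordinates are assigned to chunks,
the errors of different chunks are independent, and there is no
covariance to estimate. A single median over $O(c)$ graphs then disposes
of all the rare bad events together, including cycles.

\textbf{Related work.} We know of no proof of the full theorem other
than Price's. One can reach $O(k)$ rows by hashing into geometrically
shrinking tables and subtracting the isolated coordinates in each round,
in the style of Gilbert, Li, Porat and Strauss~\cite{GLPS}; see the
introduction of~\cite{Kap17}. That method takes about $\log k$ rounds,
each of which adds to every column. Minton and Price~\cite{MP14} obtain
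failure probability $O(k^{-c})$ for set estimates from
Count-Sketch~\cite{CCF}, but with $\Omega(\log k)$ hash tables, and
again through a covariance bound. Eppstein and Goodrich~\cite{EG} use
peeling for exactly sparse inputs, where there is no error to control.

Our ingredients are individually known. Summing signed incidence vectors
over a vertex set to cancel its internal edges is the basis of the graph
sketches of Ahn, Guha and McGregor~\cite{AGM}. The path count is the
usual one from cuckoo hashing, as in Pagh's notes~\cite{Pag06}. Hashing
keys into separately handled chunks is the splitting trick; see
Dietzfelbinger and Rink~\cite{DR09}. Random signs and medians come from
Count-Sketch. From~\cite{Pri11} we take the use of two binary rows for
one signed row, and the way of charging the error of a median to the
good repetitions. Our contribution is to combine these so that a bound
on expected error is all that the theorem requires. No result of these
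papers is assumed below.

\textbf{Applications.} Price's results on Zipfian and block-sparse
vectors use the theorem only through its statement, as does the sparse
recovery scheme of Nakos and Song~\cite{NS19}. The sketch given here can
be substituted in each.

\section{Preliminaries}

\subsection{Notation}

Write $[n]=\{1,\dots,n\}$, and let $x_S$ be $x$ with the entries outside
$S$ set to zero. Coordinates in $S$ form the \emph{head}, and the others
form the \emph{tail}. Graphs may have loops and parallel edges, and
$G-i$ is $G$ with the edge $i$ deleted.

As in~\cite{Pri11}, the inputs $x$, $S$ and $\nu$ are arbitrary but do
not depend on $A$. The matrix is stored as the random choices that define
it. Reading one such choice, reading one measurement, and one arithmetic
operation each take constant time. The output is a list of $k$ values.

\subsection{Sums of Independent Variables}

Let $p\in\{1,2\}$. If $X_1,\dots,X_m$ are independent with mean zero,
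then
\begin{equation}\label{e:moment}
\E\Bigl|\sum_j X_j\Bigr|^p\le\sum_j\E\abs{X_j}^p,
\end{equation}
by the triangle inequality for $p=1$ and additivity of variance for
$p=2$. If instead they are independent with values in $[0,1]$ and
$\sum_j\E X_j\le\lambda$, then
\begin{equation}\label{e:chernoff}
\Pr\Bigl[\sum_j X_j>3\lambda\Bigr]\le 2^{-\lambda}.
\end{equation}
Indeed, $2^u\le1+u$ on $[0,1]$ gives $\E 2^{\sum_j X_j}\le e^\lambda$, so
the probability is at most $(e/8)^\lambda$ by Markov's inequality.

\section{Set-Query Algorithm}

\begin{theorem}[Price]\label{t:main}
Let $p\in\{1,2\}$, $0<\eps\le1$, $c\ge1$ and $k\in[n]$. There are a
random $\{0,1\}$-matrix $A$, with $O(ck/\eps^p)$ rows and $O(c)$ ones in
each of its $n$ columns, and an $O(ck)$-time decoder with the following
property. For every $x\in\R^n$, every noise vector $\nu$ and every
$S\subseteq[n]$ of size $k$, the decoder maps $(Ax+\nu,S)$ to a vector
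$x'$ supported in $S$, and
\[
\Pr\Bigl[\norm{p}{x'-x_S}\le\eps\,(\norm{p}{x-x_S}+\norm{p}{\nu})\Bigr]
\ge1-k^{-c}.
\]
\end{theorem}

All implied constants are absolute. The probability bound is vacuous for
$k=1$, so we assume $k\ge2$.

\subsection{Intuition}

Think of coordinate $j$ as a random edge that adds $x_j$ at one endpoint
and subtracts it at the other. To estimate a head coordinate $i$, start
at its first endpoint and collect every vertex reachable along the
\emph{other} head edges. In the sum over these vertices, all those other
edges cancel. The head graph is sparse, so the set has constant expected
size. It therefore rarely contains the second endpoint of $i$, and it
picks up about as much of the tail as a single Count-Sketch bucket does.

This bounds the error in expectation. To get high probability, we split
the graph into chunks and, in the analysis only, cap the error of each
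chunk at roughly a $k^{-1/4}$ fraction of the total allowance. The capped
errors are small and independent, so their sum concentrates. A given
coordinate seldom lies in a chunk that exceeds the cap, and the median
lets us ignore the few graphs in which it does.

\subsection{Algorithm}

Let $R$ be the least odd integer with $R\ge16(c+2)$, and set
\[
t=\lceil48k^{1/4}\rceil,\qquad w=\lceil48t^2/\eps^p\rceil.
\]
We have not tried to optimize the constants.
Algorithm~\ref{a:main} gives the sketch and the decoder. The matrix has
$2Rt^2w=O(ck/\eps^p)$ rows and exactly $2R=O(c)$ ones per column. We omit
the table index $r$ when discussing a single table.

\begin{algorithm}[ht]
\caption{Set query by summing over one side of an edge.}\label{a:main}
\textbf{Sketch matrix.} There are $R$ \emph{tables}. A table consists of
$t^2$ \emph{chunks}, a chunk of $w$ \emph{vertices}, and a vertex of two
rows of $A$. All of the following choices are uniform and independent.
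\begin{itemize}
\item For each vertex $v$, a coin names one of its rows $v^+$ and the
other $v^-$.
\item In each table $r$, each $j\in[n]$ picks a chunk $h_r(j)$ and then
two vertices $a_j,b_j$ of that chunk, possibly equal. Within this table,
column $j$ has ones in rows $a_j^+$ and $b_j^-$ and zeros elsewhere.
\end{itemize}
\textbf{Recovery from $S$ and $z=Ax+\nu$.} Write $y_v=z_{v^+}-z_{v^-}$.
\begin{enumerate}
\item In each table $r$, let $G$ be the graph with an edge
$\{a_i,b_i\}$, named $i$, for every $i\in S$. Find a spanning forest $F$
of $G$.
\item For $i\in F$, let $\hat x^r_i$ be the sum of $y_v$ over the
component of $a_i$ in $F-i$. For the other $i\in S$, let
$\hat x^r_i=0$.
\item Output $x'_i=\median_{r\in[R]}\hat x^r_i$ for each $i\in S$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{l:time}
Recovery takes $O(ck)$ time in the worst case.
\end{lemma}
\begin{proof}
In each table we touch only the at most $2k$ endpoints of edges. One
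pass over $S$ initializes their adjacency lists, and a second fills
them. A depth-first search finds a rooted spanning forest and the sum of
$y$ over every subtree. The two sides of a forest edge are a subtree and
the rest of its tree, so each $\hat x_i^r$ takes constant further time.
Finally, each of the $k$ medians takes $O(R)$ time by linear-time
selection.
\end{proof}

\subsection{Exact Recovery}

For a chunk $B$, let $S_B$ and $T_B$ be the sets of head and tail
coordinates that picked it. For $i\in S_B$, let $C_i\subseteq B$ be the
vertex set of the component of $a_i$ in $G-i$. Define the \emph{point
error}
\begin{equation}\label{e:Y}
Y_i=\sum_{j\in T_B}x_j\bigl(\ind{a_j\in C_i}-\ind{b_j\in C_i}\bigr)
+\sum_{v\in C_i}(\nu_{v^+}-\nu_{v^-}).
\end{equation}
It involves no head values, and it vanishes when there is no tail and no
noise.

\begin{lemma}\label{l:exact}
If $b_i\notin C_i$, then $\hat x_i=x_i+Y_i$.
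\end{lemma}
\begin{proof}
The hypothesis says that $i$ is a bridge of $G$. So $i\in F$, and $F-i$
has the same components as $G-i$. Thus
\[
\hat x_i=\sum_{v\in C_i}y_v
=\sum_{j\in S_B\cup T_B}x_j\bigl(\ind{a_j\in C_i}-\ind{b_j\in C_i}\bigr)
+\sum_{v\in C_i}(\nu_{v^+}-\nu_{v^-}).
\]
The coefficient of $x_i$ is $1$. Every other head edge has both or
neither of its endpoints in $C_i$, so its coefficient is $0$.
\end{proof}

\subsection{Bound on point error}

Let $h=(h_1,\dots,h_R)$ record all choices of chunks. It determines the
sets $S_B$ and $T_B$, and hence the mass of tail and noise in $B$,
\[
N_B=\sum_{j\in T_B}\abs{x_j}^p+\sum_{\text{rows $q$ of $B$}}\abs{\nu_q}^p.
\]

\begin{lemma}\label{l:point}
Condition on $h$. If $\abs{S_B}\le t^2$ and $i\in S_B$, then
\[
\Pr[b_i\in C_i]\le 2/w\qquad\text{and}\qquad\E\abs{Y_i}^p\le 4N_B/w.
\]
\end{lemma}
\begin{proof}
Fix a vertex $v$ of $B$. If $v\in C_i$, then some path of $\ell\ge0$
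distinct edges of $S_B\setminus\{i\}$ leads from $a_i$ to $v$. There are
at most $(2t^2)^\ell$ ways to list $\ell$ such edges with a direction for
each. For a list to lead from $a_i$ to $v$, we need $\ell+1$ equalities:
$a_i$ is the start of the first edge, each edge ends where the next
starts, and the last ends at $v$. (For $\ell=0$ we need $a_i=v$.) No
random endpoint occurs in two of them, so they all hold with probability
$w^{-\ell-1}$. As $w\ge4t^2$,
\begin{equation}\label{e:path}
\Pr[v\in C_i]\le\frac1w\sum_{\ell\ge0}\Bigl(\frac{2t^2}{w}\Bigr)^\ell
\le\frac2w.
\end{equation}
The vertex $b_i$ and the endpoints of tail edges are independent of
$C_i$, so each of them also lies in $C_i$ with probability at most
$2/w$. This gives the first claim.

Given the head edges, $C_i$ is fixed and the terms of~\eqref{e:Y} are
independent. Each has mean zero, since it changes sign when $a_j$ and
$b_j$ are swapped or the coin of $v$ is flipped.
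Apply~\eqref{e:moment}, average over the head edges, and
use~\eqref{e:path}:
\[
\E\abs{Y_i}^p\le\frac4w\sum_{j\in T_B}\abs{x_j}^p
+\frac2w\sum_{v\in B}\abs{\nu_{v^+}-\nu_{v^-}}^p\le\frac{4N_B}{w}.
\]
Here $\abs{\nu_{v^+}-\nu_{v^-}}^p$ does not depend on the coin, and is at
most $2(\abs{\nu_{v^+}}^p+\abs{\nu_{v^-}}^p)$.
\end{proof}

\subsection{Bound on chunk error}

Set
\[
N=\norm{p}{x-x_S}^p+\norm{p}{\nu}^p,\qquad
\mu=4t^2N/w\le\eps^pN/12.
\]
Define the \emph{chunk error} by $E_B=\sum_{i\in S_B}\abs{Y_i}^p$ if
$\abs{S_B}\le t^2$, and $E_B=0$ otherwise. By Lemma~\ref{l:point}, in
either case
\begin{equation}\label{e:chunk}
\E[E_B\mid h]\le4t^2N_B/w.
\end{equation}
If $\mu=0$, then every $E_B$ is zero and the claims below about the
$E_B$ are trivial. So we may divide by $\mu$ when proving them.

Call table $r$ \emph{good} for $i\in S$ if, in the chunk $B=h_r(i)$,
\[
\text{(a) }\abs{S_B}\le t^2,\qquad
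\text{(b) }b_i\notin C_i,\qquad
\text{(c) }E_B\le\mu/t,
\]
and \emph{bad} for $i$ otherwise. The decoder does not need to know
which tables are good.

\begin{lemma}\label{l:bad}
A given table is bad for a given $i\in S$ with probability at most $3/t$.
\end{lemma}
\begin{proof}
If (a) fails, some $t^2$ other head coordinates all picked the chunk of
$i$. This has probability at most
\[
\binom{k}{t^2}\Bigl(\frac1{t^2}\Bigr)^{t^2}
\le\Bigl(\frac{ek}{t^4}\Bigr)^{t^2}\le2^{-t^2}\le\frac1t.
\]
By Lemma~\ref{l:point}, the probability that (a) holds and (b) fails is
at most $2/w\le1/t$. Finally, each tail coordinate and each row of the
table belongs to the chunk $h_r(i)$ with probability $1/t^2$. Hence
$\E N_{h_r(i)}\le N/t^2$, and~\eqref{e:chunk} gives
$\E E_{h_r(i)}\le\mu/t^2$. By Markov's inequality, (c) fails with
probability at most $1/t$.
\end{proof}

\begin{lemma}\label{l:sum}
Let $Z=\sum_B\min(E_B,\mu/t)$, summed over the chunks of all $R$ tables.
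Then $\Pr[Z>3R\mu]\le2^{-Rt}$.
\end{lemma}
\begin{proof}
Condition on $h$. Each $E_B$ is now a function of the endpoints and
coins chosen inside $B$, so the variables $X_B=\min(tE_B/\mu,1)$ are
independent. The $N_B$ of any one table add up to at most $N$,
so~\eqref{e:chunk} gives $\sum_B\E[X_B\mid h]\le Rt$. Since
$Z=(\mu/t)\sum_BX_B$, the claim follows from~\eqref{e:chernoff} with
$\lambda=Rt$.
\end{proof}

\subsection{Wrapping it up}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have already checked the size, sparsity and running time, so only the
error remains. The tables are independent. By Lemma~\ref{l:bad} and a
union bound over coordinates and sets of tables, the probability that
some $i\in S$ has at least $R/4$ bad tables is at most
\[
k\,2^R(3/t)^{R/4}=k\,(48/t)^{R/4}\le k^{1-R/16}\le k^{-c-1}.
\]
By Lemma~\ref{l:sum}, the probability that $Z>3R\mu$ is at most
$2^{-Rt}\le t^{-R}\le k^{-c-1}$. So with probability at least
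$1-2k^{-c-1}\ge1-k^{-c}$ neither event occurs. Suppose that this is the
case.

Fix $i\in S$. At least $R/2$ of the estimates $\hat x^r_i$ are at least
as far from $x_i$ as their median $x'_i$ is. At least $R/4$ of these come
from tables that are good for $i$. In such a table, $\hat x^r_i-x_i$
equals the point error $Y_i^r$, by (b) and Lemma~\ref{l:exact}. By (a)
and (c), $\abs{Y_i^r}^p$ is one of the terms of a chunk error $E_B$ with
$E_B\le\mu/t$. Summing over $i$,
\[
\frac R4\norm{p}{x'-x_S}^p
\le\sum_{i\in S}\ \sum_{r\text{ good for }i}\abs{Y^r_i}^p
\le\sum_{B:\,E_B\le\mu/t}E_B\le Z\le3R\mu.
\]
Therefore
\[
\norm{p}{x'-x_S}^p\le12\mu\le\eps^pN
\le\eps^p\,(\norm{p}{x-x_S}+\norm{p}{\nu})^p.\qedhere
\]
\end{proof}

\section{Conclusion and Future Work}

The set query theorem needs only one fact about random graphs, the
connection bound~\eqref{e:path}. Splitting into chunks and taking one
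median turn the resulting bound on expected error into the full
high-probability statement.

Price asked whether the columns of $A$ could be made less independent.
Our error analysis uses only $(t^2+1)$-wise independence of each $h_r$,
$(t^2+2)$-wise independence of the map $j\mapsto(a_j,b_j)$ within each
chunk, and pairwise independence of the coins within each chunk,
provided that these functions are drawn independently of one another.
Thus $O(\sqrt k)$-wise independent hash functions suffice. With $t$ and
then $w$ rounded up to powers of two, polynomial hashing stores $A$ in
$O(Rt^4)=O(ck)$ words. Evaluating these polynomials directly takes more
than constant time, so we do not claim the $O(ck)$ running time for that
variant. We leave open whether a degree of independence depending only
on $c$ is enough.

\end{document}
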